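\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{conj*}{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\scalar}[1]{\left\langle#1\right\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sech}{sech}
\numberwithin{equation}{section}

\begin{document}

\title{A convex body with large boundary Poincar\'e constant\\ in every position}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In their work on the local $L^p$-Brunn--Minkowski inequality, Kolesnikov and Milman attached to an origin-symmetric convex body $K \subset \R^n$ a constant $B_H(K)$, the best one in a boundary Poincar\'e-type inequality for even harmonic functions. They conjectured that every $K$ has a linear image with $B_H \leq 1$, which would imply the log-Brunn--Minkowski inequality. We disprove this conjecture, and show that it remains false when $1$ is replaced by any $o(\sqrt{n})$: all linear images of an explicit polytope, and of all bodies near it, satisfy $B_H \geq c\sqrt{n}$. Hence, although the log-Brunn--Minkowski inequality has recently been proved, the criterion which Kolesnikov and Milman derived from the Reilly formula cannot reach any dimension-free $p<1$, whichever Euclidean structure is used. We also show that the largest value of $B_H$ in isotropic position is of order exactly $n$.
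\end{abstract}

\tableofcontents

\section{Introduction}

The log-Brunn--Minkowski inequality, proposed by B\"or\"oczky, Lutwak, Yang and Zhang \cite{BLYZ}, strengthens the Brunn--Minkowski inequality for origin-symmetric convex bodies $K_0,K_1 \subset \R^n$. It states that for all $\lambda \in [0,1]$:
\[
V\big(\{x \; ; \; \scalar{x,\theta} \leq h_{K_0}(\theta)^{1-\lambda} h_{K_1}(\theta)^{\lambda} \;\; \forall \theta \in S^{n-1}\}\big) \geq V(K_0)^{1-\lambda} V(K_1)^{\lambda} ,
\]
where $V$ is volume and $h_K$ is the support function of $K$. It is the case $p=0$ of the $L^p$-Brunn--Minkowski inequality, in which the geometric mean of the support functions is replaced by their $p$-th power mean.

\medskip

Kolesnikov and Milman \cite{KM} studied the infinitesimal form of these inequalities at a smooth body $K$, which they called the \emph{local} $L^p$-Brunn--Minkowski inequality. Using the Reilly formula, they reduced it to an inequality for harmonic functions in which curvature does not appear. Let $B_H(K)$ be the least $B$ such that:
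\begin{equation} \label{eq:BH}
\int_{\partial K} \frac{u_\nu^2}{\scalar{x,\nu}} \, d\mathcal{H}^{n-1} \leq B \int_K \norm{\nabla^2 u}^2 dx
\end{equation}
for all even $u \in C^1(K)$ which are harmonic in the interior of $K$. Here $\nu$ is the outer unit normal and $\norm{\cdot}$ is the Hilbert--Schmidt norm. Their criterion \cite[Section 6.1]{KM} reads:
\begin{equation} \label{eq:criterion}
\exists \, T \in GL_n \;\; B_H(TK) \leq \frac{1}{1-p} \;\; \Rightarrow \;\; \text{local $L^p$-Brunn--Minkowski holds at $K$.}
\end{equation}
The conclusion is linearly invariant but $B_H$ is not, so one must look for a good \emph{position} $TK$. They predicted that one always exists \cite[end of Section 6]{KM}:

\begin{conj*}[Kolesnikov--Milman]
Every origin-symmetric convex body $K \subset \R^n$ admits $T \in GL_n$ with $B_H(TK) \leq 1$.
\end{conj*}

\subsection{Previously Known Results}

Throughout, $c,C$ denote positive universal constants.
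\begin{itemize}
\item The conjecture is supported by several computations in \cite{KM}. The constant $B_H$ equals $\frac{2}{n+2}$ for the Euclidean ball and $1$ for the cube. For the unit-ball of $\ell_q^n$, it is at most $C$ when $q \in [1,2]$, and tends to $0$ as $n \to \infty$ when $q \in (2,\infty)$. Moreover, (\ref{eq:BH}) holds with $B=1$ whenever both $K$ and $u$ are unconditional.
\item It was shown in \cite[Section 6.2]{KM} that in isotropic position $B_H(K) \leq C n^{3/2}$, and that the Kannan--Lov\'asz--Simonovits (KLS) conjecture \cite{KLS} implies:
\begin{equation} \label{eq:upper}
B_H(K) \leq C n .
\end{equation}
The KLS conjecture has since been proved, see \cite{BKL,BK}, so (\ref{eq:upper}) is now a theorem. Its proof bounds a larger constant, with $\abs{\nabla u}^2$ in place of $u_\nu^2$, which is already of order $n$ for the cube. This left open the possibility that $B_H$ itself is bounded.
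\item Chen--Huang--Li--Liu \cite{CHLL} and Putterman \cite{Putterman} proved that the local and global $L^p$-Brunn--Minkowski inequalities are equivalent. The conjecture above therefore implies the log-Brunn--Minkowski inequality.
\item The log-Brunn--Minkowski inequality was proved in a 2026 preprint of OpenAI \cite{OpenAI}, and extended to centered bodies by Liu, Sun and Xiong \cite{LSX}. These proofs use the non-constant Hessian metric of the moment map. They do not decide whether a constant metric would suffice, which is what the conjecture asks.
\end{itemize}

\subsection{Main Results}

Let $n \geq 128$ and $N = \lfloor n/2 \rfloor$. For even $n$, define:
\[
P_n := \Big\{ (t,s) \in \R^N \times \R^N \; ; \; \norm{t+s}_1 \leq \tfrac{N}{16} , \;\; \norm{t-s}_1 \leq \tfrac{N}{16} , \;\; \abs{s_j} + \tfrac{64}{N} \abs{t_j} \leq 1 \;\; \forall j \Big\} ,
\]
and for odd $n$ set $P_n := P_{n-1} \times [-1,1]$.

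\begin{thm}[No good position] \label{thm:main}
For all $n \geq 128$ and all $T \in GL_n$:
\[
B_H(T P_n) \geq c \sqrt{n} .
\]
More precisely, $B = B_H(TP_n)$ satisfies $B(B+3) \geq 10^{-8} N$. In particular, the Kolesnikov--Milman conjecture is false in every dimension $n \geq 10^9$.
\end{thm}

No attempt was made to optimize the constants. In the position used in \cite{KM} the failure is as large as (\ref{eq:upper}) permits, and the same lower bound holds in John's position.

\begin{thm}[Classical positions] \label{thm:positions}
If $TP_n$ is in isotropic position or in John's position, then $B_H(TP_n) \geq cn$. Consequently, the supremum of $B_H(K)$ over origin-symmetric isotropic convex bodies $K \subset \R^n$ lies between $cn$ and $Cn$.
\end{thm}

The criterion (\ref{eq:criterion}) concerns the class $\K^2_{+,e}$ of origin-symmetric bodies with $C^2$ boundary and positive curvature. The failure persists there, since it is stable under perturbation.

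\begin{thm}[Smooth counterexamples] \label{thm:smooth}
For $n \geq 128$ there is a neighborhood of $P_n$ in the Hausdorff metric, in which every origin-symmetric convex body $K$ satisfies $B_H(TK) \geq c\sqrt{n}$ for all $T \in GL_n$. This neighborhood contains members of $\K^2_{+,e}$.
\end{thm}

For such bodies (\ref{eq:criterion}) yields nothing when $p < 1 - \frac{C}{\sqrt n}$, although by \cite{OpenAI} its conclusion is true for all $p \in [0,1)$. The reason is that a boundary term, which is discarded in the derivation of (\ref{eq:criterion}), exceeds the retained term by a factor of order at least $\sqrt{n}$ in every position; see Corollary \ref{cor:Reilly}.

\medskip

Let us be clear about what is not achieved. Theorem \ref{thm:main} and (\ref{eq:upper}) give:
\[
c \sqrt{n} \;\leq\; \sup_{K} \inf_{T \in GL_n} B_H(TK) \;\leq\; C n ,
\]
and we do not determine the order of the middle term. Nor do we prove a new volume inequality. Our lower bounds do not rely on any of the recent preprints cited above. These enter only through (\ref{eq:upper}) and in Corollary \ref{cor:Reilly}.

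\subsection{Method of Proof}

Suppose first that the position is obtained by stretching the $t$-variables by a factor $\sqrt{\lambda}$ relative to the $s$-variables. Two families of harmonic functions then pull $\lambda$ in opposite directions.

On the facets $\norm{t+s}_1 = N/16$, the $t_j$-component of the normal is correlated with the coordinate $s_j$, for all $j$ at once. A harmonic quadratic form detects this, and gives $B_H \gtrsim 1/\lambda$ when $\lambda$ is small.

On the other hand, each $t_j$ is typically of order $1$ but has a tail of length of order $N$. At the end of this tail the body narrows to a thin wedge in the $s_j$-direction. The wedge carries exponentially little volume, but a harmonic exponential can be concentrated there, and this gives $B_H \gtrsim n \lambda$. The two bounds together force $B_H \gtrsim \sqrt{n}$.

To treat all of $GL_n$, we prove both bounds in terms of the Gram matrices of the coordinate functionals, and combine them using a determinant estimate. The harmonic functions $e^{\scalar{\zeta,x}}$, with $\zeta \in \mathbb{C}^n$ a null vector, are those introduced by Calder\'on \cite{Calderon} in the study of inverse problems. All of the required boundary integrals are estimated by the divergence theorem alone.

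\medskip

Section \ref{sec:notation} fixes notation, and Section \ref{sec:polytope} describes the facets of $P_n$. The quadratic and exponential tests are carried out in Sections \ref{sec:quadratic} and \ref{sec:exponential}. Theorems \ref{thm:main} and \ref{thm:positions} are proved in Section \ref{sec:positions}, and Theorem \ref{thm:smooth} in Section \ref{sec:smooth}.

\section{Notation} \label{sec:notation}

Let $K \subset \R^n$ be an origin-symmetric convex body. We write $\E$ for expectation with respect to the uniform probability measure on $K$. On $\partial K$ we set:
\[
x^* := \frac{\nu}{\scalar{x,\nu}} ~,~ \qquad d\pi := \frac{\scalar{x,\nu}}{V(K)} \, d\mathcal{H}^{n-1} .
\]
Thus $\scalar{x,x^*} = 1$, and $x^*$ is the gradient at $x$ of the norm $\norm{\cdot}_K$ whose unit-ball is $K$. For a Borel set $A \subset \partial K$, $\pi(A)/n$ is the proportion of $K$ occupied by the cone over $A$. Hence $\pi$ has total mass $n$, and is invariant under every linear map preserving $K$. For a Lipschitz vector field $\xi$, the divergence theorem takes the form:
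\begin{equation} \label{eq:div}
\int_{\partial K} \scalar{\xi,x^*} d\pi = \E \dv \xi .
\end{equation}

Let $B_0(K)$ be the least $B$ such that:
\begin{equation} \label{eq:B0}
\int_{\partial K} \abs{\scalar{\nabla u,x^*}}^2 d\pi \leq B \; \E \norm{\nabla^2 u}^2
\end{equation}
for all even functions $u$ which are harmonic \emph{on the whole of} $\R^n$. This is (\ref{eq:BH}) divided by $V(K)$ and restricted to fewer functions, so:
\[
B_0(K) \leq B_H(K) .
\]
We prove all of our lower bounds for $B_0$. Both constants are invariant under dilations of $K$. Adding (\ref{eq:B0}) for the real and imaginary parts shows that it also holds for complex-valued $u$. The pairing $\scalar{\cdot,\cdot}$ is extended to $\mathbb{C}^n$ bilinearly.

\section{The Polytope and its Facets} \label{sec:polytope}

Fix $n \geq 128$ and $T \in GL_n$. Until the end of Section \ref{sec:positions}, we work with:
\[
P := T P_n ~,~ \qquad B := B_0(P) ~,~ \qquad k := \frac{N}{16} ~,~ \qquad \ell := \frac{k}{4} = \frac{N}{64} \geq 1 .
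\]
We regard the coordinates of $T^{-1}x$ as linear functionals of $x$:
\[
t_j = \scalar{p_j,x} ~,~ s_j = \scalar{q_j,x} ~,~ j = 1,\ldots,N .
\]
For odd $n$ there is one more coordinate $y = \scalar{r,x}$. The vectors $p_j,q_j$ (and $r$) form a basis of $\R^n$, about which nothing is assumed. We denote the dual basis by $\partial_{t_j},\partial_{s_j}$ (and $\partial_y$), and the Gram matrices by:
\[
G_p := (\scalar{p_i,p_j})_{i,j \leq N} ~,~ G_q := (\scalar{q_i,q_j})_{i,j \leq N} .
\]
On $P$ we have $\norm{t}_1 \leq k$, $\norm{s}_1 \leq k$ and $\abs{t_j} \leq \ell$.

Up to null sets, $\partial P$ is partitioned into the following pieces:
\begin{align*}
F_{\pm} &:= \partial P \cap \{ \norm{t \pm s}_1 = k \} , & x^* &= \frac{1}{k} \sum_{i=1}^N \sgn(t_i \pm s_i) \, (p_i \pm q_i) , \\
W_j &:= \partial P \cap \{ \abs{s_j} + \abs{t_j}/\ell = 1 \} , & x^* &= \sgn(s_j) \, q_j + \frac{\sgn(t_j)}{\ell} \, p_j ,
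\end{align*}
and, for odd $n$, the two facets $\abs{y}=1$ on which $x^* = \pm r$.

The following linear maps preserve $P$, and therefore $\pi$:
\begin{itemize}
\item permutations of the pairs $(t_j,s_j)$;
\item the sign change $(t_j,s_j) \mapsto (-t_j,-s_j)$ of a single pair, and $y \mapsto -y$;
\item the map $(t,s) \mapsto (t,-s)$, which exchanges $F_+$ and $F_-$ and preserves each $W_j$.
\end{itemize}
These need not be Euclidean isometries, and we only use them to compare integrals of functions of the coordinates. Since $n \leq 3N$, they give:
\begin{equation} \label{eq:masses}
\pi(F_+) = \pi(F_-) \leq \frac{3N}{2} ~,~ \qquad \pi(W_j) \leq 3 ~,~ \qquad \frac{n}{k} \leq 48 .
\end{equation}
Define:
\[
\alpha := \frac{1}{k} \int_{F_+} s_j \sgn(t_j+s_j) \, d\pi ~,~ \qquad \beta := \frac{1}{k} \int_{F_+} t_j \sgn(t_j+s_j) \, d\pi .
\]
These numbers do not depend on $j$. Averaging over $j$ and using $\norm{s}_1,\norm{t}_1 \leq k$, we get $\abs{\alpha},\abs{\beta} \leq \pi(F_+)/N \leq 3/2$. The next lemma is the correlation mentioned in the Introduction.

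\begin{lem} \label{lem:alpha}
$\alpha \geq 1/4$.
\end{lem}
\begin{proof}
Apply (\ref{eq:div}) to $\xi = s_j \partial_{s_j}$. The piece $F_+$ contributes $\alpha$, and so does $F_-$, by the symmetry $s \mapsto -s$. Hence:
\begin{equation} \label{eq:alpha}
1 = 2\alpha + \int_{W_j} \abs{s_j} \, d\pi .
\end{equation}

To bound the last term, use the coordinates $a = t+s$ and $b = t-s$, and put $\phi(z) := z\abs{z}$. Let $\xi$ be the vector field whose $a_j$-component is $\phi(a_j)$, whose $b_j$-component is $\phi(b_j)$, and which has no $y$-component. Then:
\[
\dv \xi = 2\norm{a}_1 + 2\norm{b}_1 \leq 4k \quad \text{on $P$.}
\]
On $F_+$ and $F_-$, $\scalar{\xi,x^*}$ equals $\abs{a}^2/k$ and $\abs{b}^2/k$ respectively, and so is non-negative. As $\phi$ is odd and increasing, on $W_j$ we have:
\[
\scalar{\xi,x^*} = \frac{\abs{\phi(a_j)-\phi(b_j)}}{2} + \frac{\abs{\phi(a_j)+\phi(b_j)}}{2\ell} .
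\]
The first summand equals $2\abs{s_j}\abs{t_j}$ if $\abs{t_j} \geq \abs{s_j}$, and $s_j^2+t_j^2$ otherwise. In both cases it is at least $\abs{s_j} \max(\abs{s_j},\abs{t_j})$. On $W_j$ this maximum is at least $1/2$, because $\abs{s_j}+\abs{t_j} \geq \abs{s_j}+\abs{t_j}/\ell = 1$. So (\ref{eq:div}) yields:
\[
\frac{N}{2} \int_{W_j} \abs{s_j} \, d\pi \leq 4k = \frac{N}{4} .
\]
The integral in (\ref{eq:alpha}) is therefore at most $1/2$.
\end{proof}

\section{Quadratic Test Functions} \label{sec:quadratic}

\begin{prop} \label{prop:quadratic}
$\tr(G_q^{-1} G_p) \leq 24 (B+3) N$.
\end{prop}
\begin{proof}
Let $\chi := 1_{F_+} - 1_{F_-}$, and define a linear operator on $\R^n$ by:
\[
Y v := \int_{\partial P} \chi \, \scalar{v,x} \, x^* \, d\pi .
\]
The sign changes of single pairs show that $\int_{F_\pm} s_j \sgn(t_i \pm s_i) \, d\pi = 0$ for $i \neq j$. Together with the symmetry $s \mapsto -s$, this gives:
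\[
\int_{F_+} s_j \, x^* d\pi = \alpha (p_j+q_j) ~,~ \qquad \int_{F_-} s_j \, x^* d\pi = -\alpha (p_j-q_j) .
\]
In the same way $\int_{F_\pm} t_j \, x^* d\pi = \beta (p_j \pm q_j)$. Therefore:
\[
Y q_j = 2\alpha \, p_j ~,~ \qquad Y p_j = 2\beta \, q_j ,
\]
and $Yr = 0$ when $n$ is odd. In particular:
\[
\tr Y = 0 ~,~ \qquad \tr(Y^2) = 8N\alpha\beta \geq -18N .
\]

Set $M := \frac12 (Y+Y^t)$. Since $\tr M = 0$, the even function $u(x) = \frac12 \scalar{Mx,x}$ is harmonic. By the definition of $Y$:
\[
\int_{\partial P} \chi \scalar{\nabla u,x^*} d\pi = \tr(MY) = \norm{M}^2 .
\]
By Cauchy--Schwarz and (\ref{eq:B0}), $\norm{M}^4 \leq n B \norm{M}^2$, so that $\norm{M}^2 \leq 3NB$. It follows that:
\[
\norm{Y}^2 = 2\norm{M}^2 - \tr(Y^2) \leq 6 (B+3) N .
\]

Finally, let $Q$ be the $n \times N$ matrix with columns $q_j$. The columns of $Q G_q^{-1/2}$ are orthonormal, and $YQ$ has columns $2\alpha p_j$. Hence, by Lemma \ref{lem:alpha}:
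\[
\norm{Y}^2 \geq \big\Vert Y Q G_q^{-1/2} \big\Vert^2 = 4\alpha^2 \tr(G_q^{-1}G_p) \geq \frac14 \tr(G_q^{-1}G_p) . \qedhere
\]
\end{proof}

\section{Exponential Test Functions} \label{sec:exponential}

We need to localize not only in the tail of $t_j$, but in the tail of any combination of the $t_i$ in which $t_j$ dominates. Throughout this section, fix an index $j$ and $\gamma \in \R^N$ with:
\begin{equation} \label{eq:dominant}
\gamma_j = 1 ~,~ \qquad \abs{\gamma_i} \leq \frac14 \;\;\; \forall i \neq j .
\end{equation}
Put:
\[
v := \sum_{i=1}^N \gamma_i p_i ~,~ \qquad \theta := 120 \, v ~,~ \qquad w(x) := \scalar{\theta,x} = 120 \sum_{i=1}^N \gamma_i t_i .
\]
Note that $\partial_{t_j} w = 120$, and that on $P$:
\begin{equation} \label{eq:w}
\abs{w} \leq 120 \Big( \ell + \frac{k}{4} \Big) = 60 k .
\end{equation}

\subsection{The mass of the wedge}

By (\ref{eq:masses}), $W_j$ has bounded mass. The following lemma shows that after an exponential tilt its mass is of order $N$.

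\begin{lem} \label{lem:wedge}
$\displaystyle \int_{W_j} \sinh^2 w \, d\pi \geq 36 \, \ell \; \E \cosh^2 w$.
\end{lem}
\begin{proof}
The quantity $\abs{\scalar{\partial_{t_j},x^*}}$ equals $1/k$ on $F_\pm$, equals $1/\ell$ on $W_j$, and vanishes on the remaining facets. Applying (\ref{eq:div}) to $\xi = f(w) \partial_{t_j}$, we obtain for any $f \in C^1(\R)$:
\begin{equation} \label{eq:push}
120 \; \E f'(w) \leq \frac{1}{k} \int_{\partial P} \abs{f(w)} d\pi + \frac{1}{\ell} \int_{W_j} \abs{f(w)} d\pi .
\end{equation}

First take $f = \tanh$. By (\ref{eq:masses}), $120 \, \E \sech^2 w \leq 48+3$, so $\E \sech^2 w \leq 1/2$. Jensen's inequality gives $\E\cosh^2 w \geq 2$, and hence:
\begin{equation} \label{eq:spread}
\E \sinh^2 w \geq \frac12 \, \E \cosh^2 w .
\end{equation}

Next take $f(w) = \sinh w \abs{\sinh w}$, for which $f'(w) = \abs{\sinh 2w}$. Apply (\ref{eq:div}) to the field $x \sinh^2 w$, and use (\ref{eq:masses}), (\ref{eq:w}) and $\sinh^2 w \leq \frac12 \abs{\sinh 2w}$:
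\[
\frac{1}{k} \int_{\partial P} \sinh^2 w \, d\pi = \frac{1}{k} \, \E \big( n \sinh^2 w + w \sinh 2w \big) \leq (24+60) \, \E \abs{\sinh 2w} .
\]
Substituting this into (\ref{eq:push}):
\[
\frac{1}{\ell} \int_{W_j} \sinh^2 w \, d\pi \geq 36 \, \E\abs{\sinh 2w} \geq 72 \, \E \sinh^2 w .
\]
The assertion follows from (\ref{eq:spread}).
\end{proof}

\subsection{A harmonic function concentrated on the wedge}

\begin{prop} \label{prop:exponential}
Whenever $\gamma$ satisfies (\ref{eq:dominant}):
\[
B \geq \frac{N}{102400} \cdot \frac{\abs{q_j}^2}{\abs{\sum_i \gamma_i p_i}^2} .
\]
\end{prop}
\begin{proof}
The vectors $\theta$ and $q_j$ span a plane. Choose $\omega$ in this plane with $\omega \perp \theta$ and $\abs{\omega} = \abs{\theta}$, and set $\zeta := \theta + \mathrm{i}\omega$. Then:
\[
\scalar{\zeta,\zeta} = 0 ~,~ \qquad \abs{\zeta}^2 = 2\abs{\theta}^2 ~,~ \qquad \abs{\scalar{\zeta,q_j}} = \abs{\theta}\abs{q_j} .
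\]
So $u(x) := \cosh \scalar{\zeta,x}$ is even and harmonic. For real $a,b$ one has $\abs{\sinh(a+\mathrm{i}b)}^2 \geq \sinh^2 a$ and $\abs{\cosh(a+\mathrm{i}b)}^2 \leq \cosh^2 a$. Therefore (\ref{eq:B0}) implies:
\begin{equation} \label{eq:exp-test}
\int_{W_j} \abs{\scalar{\zeta,x^*}}^2 \sinh^2 w \, d\pi \leq 4 B \abs{\theta}^4 \, \E \cosh^2 w .
\end{equation}

On $W_j$ we have:
\[
\scalar{\zeta,x^*} = \sgn(s_j) \scalar{\zeta,q_j} + \frac{\sgn(t_j)}{\ell} \scalar{\zeta,p_j} .
\]
The map $s \mapsto -s$ preserves $W_j$, $\pi$ and $w$, and reverses $\sgn(s_j)\sgn(t_j)$. Thus, when the square in (\ref{eq:exp-test}) is expanded, the mixed term integrates to zero. By Lemma \ref{lem:wedge}, the left-hand-side of (\ref{eq:exp-test}) is at least:
\[
\abs{\theta}^2 \abs{q_j}^2 \int_{W_j} \sinh^2 w \, d\pi \geq 36 \, \ell \abs{\theta}^2 \abs{q_j}^2 \, \E\cosh^2 w .
\]
Hence $B \geq 9 \ell \abs{q_j}^2 / \abs{\theta}^2$. It remains to insert $\ell = N/64$ and $\theta = 120 v$.
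\end{proof}

\section{Comparing the Two Tests} \label{sec:positions}

\subsection{Arbitrary positions}

Proposition \ref{prop:quadratic} does not imply that some $p_j$ is short relative to $q_j$, since the $p_j$ may share a long common component. The next lemma shows that a small correction of some $p_j$ is short. This is why Proposition \ref{prop:exponential} was proved for all $\gamma$ as in (\ref{eq:dominant}).

\begin{lem} \label{lem:select}
Suppose that $\tr(G_q^{-1}G_p) \leq \kappa N$. Then there exist $j$ and $\gamma$ satisfying (\ref{eq:dominant}) such that:
\[
\Big| \sum_i \gamma_i p_i \Big|^2 \leq 25 \, \kappa \abs{q_j}^2 .
\]
\end{lem}
\begin{proof}
Relabel so that $d_i := \abs{q_i}^2$ is non-increasing in $i$, and let $D := \mathrm{diag}(d_i)$. Denote by $\sigma_1,\ldots,\sigma_N$ the singular values of $G_p^{1/2} D^{-1/2}$. The trace norm of a product is at most the product of the Hilbert--Schmidt norms, so:
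\[
\sum_i \sigma_i \leq \big\Vert G_p^{1/2} G_q^{-1/2} \big\Vert \, \big\Vert G_q^{1/2} D^{-1/2} \big\Vert \leq \sqrt{\kappa N} \sqrt{N} .
\]
Consider the positive definite matrix $A := D + \frac{1}{400\kappa} G_p$. Since $\log(1+z^2) \leq z$ for $z \geq 0$:
\[
\log \frac{\det A}{\det D} = \sum_i \log\Big(1+\frac{\sigma_i^2}{400\kappa}\Big) \leq \frac{1}{20\sqrt{\kappa}} \sum_i \sigma_i \leq \frac{N}{20} .
\]
On the other hand, Gram--Schmidt orthogonalization with respect to $A$ gives:
\[
\det A = \prod_{j=1}^N \min\big\{ \scalar{A\gamma,\gamma} \; ; \; \gamma_j = 1 , \; \gamma_i = 0 \;\; \forall i>j \big\} .
\]
So for some $j$ there is such a $\gamma$ with $\scalar{A\gamma,\gamma} \leq e^{1/20} d_j \leq \frac{17}{16} d_j$. Subtracting $d_j$ from both sides:
\[
\sum_{i<j} d_i \gamma_i^2 + \frac{1}{400\kappa} \Big| \sum_i \gamma_i p_i \Big|^2 \leq \frac{d_j}{16} .
\]
As $d_i \geq d_j$ for $i<j$, the first term shows that $\abs{\gamma_i} \leq 1/4$ for $i \neq j$. The second term gives the asserted bound.
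\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:quadratic}, Lemma \ref{lem:select} applies with $\kappa = 24(B+3)$. Using the resulting $j$ and $\gamma$ in Proposition \ref{prop:exponential}:
\[
B \geq \frac{N}{102400 \cdot 600 \, (B+3)} .
\]
We have shown that:
\begin{equation} \label{eq:main}
B_0(TP_n) \big( B_0(TP_n)+3 \big) \geq 10^{-8} N \qquad \forall \, T \in GL_n ,
\end{equation}
and the same follows for the larger constant $B_H(TP_n)$. Since $N \geq \max(64,n/3)$, this implies $B_0(TP_n) \geq c\sqrt{n}$. For $n \geq 10^9$ the right-hand-side of (\ref{eq:main}) is at least $5$, and so $B_H(TP_n) > 1$.
\end{proof}

\subsection{The isotropic and John positions}

Recall that an origin-symmetric body is isotropic if, up to dilation, $\E \scalar{v,x}^2 = \abs{v}^2$ for all $v$. It is in John's position if the ellipsoid of maximal volume which it contains is the Euclidean unit-ball $B_2^n$. Each of our two tests defeats one of these positions.

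\begin{proof}[Proof of Theorem \ref{thm:positions}]
Suppose that $P$ is isotropic, so that $\abs{p_j}^2 = \E t_j^2$ and $\abs{q_j}^2 = \E s_j^2$. By symmetry, $\E\abs{t_j} \leq k/N = 1/16$. Borell's lemma \cite{Borell} states that $\E f^2 \leq C (\E\abs{f})^2$ for linear functionals $f$ on a convex body, and so $\abs{p_j}^2 \leq C$. Applying (\ref{eq:div}) to $\xi = \tanh(120 s_j) \partial_{s_j}$ and using (\ref{eq:masses}):
\[
120 \; \E \sech^2(120 s_j) \leq \frac{n}{k} + \pi(W_j) \leq 51 .
\]
Hence $120^2 \, \E s_j^2 \geq \E \tanh^2(120 s_j) \geq 1/2$, that is, $\abs{q_j}^2 \geq c$. Proposition \ref{prop:exponential}, with $\gamma_i = 0$ for $i \neq j$, now gives $B \geq cn$. The matching upper bound is (\ref{eq:upper}).

Next, the maximal ellipsoid in $P_n$ is unique, and so inherits the symmetries of $P_n$. It therefore has a common semi-axis $\rho$ in the $t$-directions and a common semi-axis $\sigma \leq 1$ in the $s$-directions. For odd $n$ it has one more semi-axis, of length at most $1$. An ellipsoid of this form with semi-axes $\rho_0,\sigma_0$ (and $1$) lies in $P_n$ as soon as:
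\[
N(\rho_0^2+\sigma_0^2) \leq k^2 ~,~ \qquad \sigma_0^2 + \rho_0^2/\ell^2 \leq 1 .
\]
Both hold for $\rho_0 = \sqrt{N}/128$ and $\sigma_0 = 1/4$. By maximality, $\rho/\sigma \geq \rho\sigma \geq \sqrt{N}/512$. In John's position $G_p = \rho^2 \, \mathrm{Id}$ and $G_q = \sigma^2 \, \mathrm{Id}$, so Proposition \ref{prop:quadratic} gives $24(B+3) \geq N/512^2$. Since $B \geq c$ by (\ref{eq:main}), it follows that $B \geq cn$ after adjusting the constant.
\end{proof}

\section{Smooth Bodies and the Reilly Formula} \label{sec:smooth}

\subsection{Stability under perturbation}

As $GL_n$ is not compact, we first exclude very eccentric positions.

\begin{lem} \label{lem:eccentric}
Let $a_1 \geq \ldots \geq a_n$ be the semi-axes of the ellipsoid of maximal volume in an origin-symmetric convex body $K$. Then, with $c_n>0$ depending only on $n$:
\[
\sqrt{2n B_0(K)} \geq c_n \frac{a_1}{a_n} - n^{3/2} .
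\]
\end{lem}
\begin{proof}
Use the axes of the ellipsoid as coordinate axes, and write $z_i := x_i/a_i$ and $z_i^* := a_i x_i^*$. By John's theorem \cite{John}, the image of $K$ in the $z$-variables lies between $B_2^n$ and $\sqrt{n} B_2^n$. So $\abs{z} \leq \sqrt{n}$ and $\abs{z^*} \leq 1$ on $\partial K$, and $\E\abs{z_1} \geq c_n \sqrt{n}$ for some $c_n>0$. By (\ref{eq:div}) for the field $\abs{z_1} z_n \partial_{z_n}$:
\[
\E \abs{z_1} = \int_{\partial K} \abs{z_1} z_n z_n^* \, d\pi \leq \sqrt{n} \int_{\partial K} \abs{z_1 z_n^*} d\pi .
\]
For the even harmonic function $u = x_1 x_n$ we have $\norm{\nabla^2 u}^2 = 2$ and $\scalar{\nabla u,x^*} = \frac{a_1}{a_n} z_1 z_n^* + \frac{a_n}{a_1} z_n z_1^*$. Therefore, by Cauchy--Schwarz and (\ref{eq:B0}):
\[
\sqrt{2nB_0(K)} \geq \int_{\partial K} \abs{\scalar{\nabla u,x^*}} d\pi \geq c_n \frac{a_1}{a_n} - n^{3/2} . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
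We prove the statement for $B_0$. Let $c\sqrt{n}$ be the lower bound on $B_0(TP_n)$ given by (\ref{eq:main}). Suppose that there are origin-symmetric $K_m \to P_n$ and $T_m \in GL_n$ with $B_0(T_mK_m) \leq \frac{c}{2}\sqrt{n}$. By dilation invariance we may assume that $T_m$ has operator norm $1$. Lemma \ref{lem:eccentric} and John's theorem show that the $T_m^{-1}$ are bounded. So along a subsequence $T_m \to T \in GL_n$, and $T_mK_m \to TP_n$.

For a fixed $u \in C^2(\R^n)$, both sides of (\ref{eq:B0}) are continuous in $K$. This is clear for the right-hand-side. The left-hand-side equals:
\[
\frac{n}{V(K)} \int_K \big| \big\langle \nabla u(z/\norm{z}_K) , \nabla \norm{z}_K \big\rangle \big|^2 dz .
\]
If a sequence of bodies converges, then the associated norms converge locally uniformly. By convexity, their gradients converge almost everywhere and are uniformly bounded, so dominated convergence applies. We conclude that $B_0(TP_n) \leq \frac{c}{2}\sqrt{n}$, a contradiction.

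The last assertion holds since $\K^2_{+,e}$ is dense among origin-symmetric convex bodies \cite[Section 3.4]{Schneider}.
\end{proof}

\subsection{The discarded term}

For $K \in \K^2_{+,e}$ and a smooth function $u$, let $\tau_u$ be the tangential part of $(\nabla^2 u)\nu$ on $\partial K$. With $\mathrm{II}$ denoting the second fundamental form, set:
\[
R_K(u) := \int_{\partial K} \scalar{\mathrm{II}^{-1} \tau_u,\tau_u} d\mathcal{H}^{n-1} \geq 0 .
\]
By \cite[Theorem 6.1 and Remark 6.2]{KM}, the local $L^p$-Brunn--Minkowski inequality at $K$ implies, for all even $u$ harmonic on $\R^n$:
\begin{equation} \label{eq:Reilly}
(1-p) \int_{\partial K} \frac{u_\nu^2}{\scalar{x,\nu}} \, d\mathcal{H}^{n-1} \leq \int_K \norm{\nabla^2 u}^2 dx + R_K(u) .
\end{equation}
For a suitably larger class of harmonic $u$ the two statements are equivalent, and the criterion (\ref{eq:criterion}) results from dropping $R_K(u)$.

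\begin{cor} \label{cor:Reilly}
For every $n \geq 128$ there is $K \in \K^2_{+,e}$ with the following property. For each $T \in GL_n$, there is a non-constant even harmonic function $u$ on $\R^n$ such that:
\[
R_{TK}(u) \geq (c\sqrt{n}-1) \int_{TK} \norm{\nabla^2 u}^2 dx .
\]
\end{cor}
\begin{proof}
The proof of Theorem \ref{thm:smooth} provides $K \in \K^2_{+,e}$ with $B_0(TK) > c\sqrt{n}$ for all $T$. Given $T$, choose $u$ violating (\ref{eq:B0}) on $TK$ with $B = c\sqrt{n}$. The log-Brunn--Minkowski inequality \cite{OpenAI} implies its local form \cite[Section 3.2]{KM}, so (\ref{eq:Reilly}) holds for $TK$ with $p=0$. Comparing the two inequalities gives the claim.
\end{proof}

\begin{rem}
The functions in Section \ref{sec:exponential} are concentrated on a part of $P_n$ of very small volume. We do not know whether the conjectured inequality holds in a suitable position for harmonic quadratic forms alone. We also do not know the least dimension in which the conjecture fails, or whether every body has a position with $B_H \leq C\sqrt{n}$.
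\end{rem}

\begin{thebibliography}{99}

\bibitem{BK}
K.~Balasubramanian and S.~Kasiviswanathan.
A dimension-free bound on the Poincar\'e constant of isotropic log-concave measures.
arXiv:2610.07728, 2026.

\bibitem{BKL}
P.~Bizeul, B.~Klartag and J.~Lehec.
Presenting a proof of the Kannan--Lov\'asz--Simonovits conjecture.
arXiv:2610.05474, 2026.

\bibitem{Borell}
C.~Borell.
Convex measures on locally convex spaces.
\emph{Ark. Mat.}, 12:239--252, 1974.

\bibitem{BLYZ}
K.~J. B\"or\"oczky, E.~Lutwak, D.~Yang and G.~Zhang.
The log-Brunn--Minkowski inequality.
\emph{Adv. Math.}, 231:1974--1997, 2012.

\bibitem{Calderon}
A.-P. Calder\'on.
On an inverse boundary value problem.
In \emph{Seminar on Numerical Analysis and its Applications to Continuum Physics}, pages 65--73. Soc. Brasil. Mat., Rio de Janeiro, 1980.

\bibitem{CHLL}
S.~Chen, Y.~Huang, Q.-R. Li and J.~Liu.
The $L_p$-Brunn--Minkowski inequality for $p<1$.
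\emph{Adv. Math.}, 368:107166, 2020.

\bibitem{John}
F.~John.
Extremum problems with inequalities as subsidiary conditions.
In \emph{Studies and Essays Presented to R. Courant on his 60th Birthday}, pages 187--204. Interscience, New York, 1948.

\bibitem{KLS}
R.~Kannan, L.~Lov\'asz and M.~Simonovits.
Isoperimetric problems for convex bodies and a localization lemma.
\emph{Discrete Comput. Geom.}, 13:541--559, 1995.

\bibitem{KM}
A.~V. Kolesnikov and E.~Milman.
Local $L^p$-Brunn--Minkowski inequalities for $p<1$.
\emph{Mem. Amer. Math. Soc.}, 277(1360), 2022. Numbering refers to the 2017 arXiv version.

\bibitem{LSX}
Y.~Liu, Q.~Sun and G.~Xiong.
The centered logarithmic Brunn--Minkowski inequality.
arXiv:2610.10152, 2026.

\bibitem{OpenAI}
OpenAI.
The logarithmic Brunn--Minkowski conjecture.
Preprint, September 23, 2026. \texttt{github.com/openai/math}.

\bibitem{Putterman}
E.~Putterman.
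Equivalence of the local and global versions of the $L^p$-Brunn--Minkowski inequality.
\emph{J. Funct. Anal.}, 280:108956, 2021.

\bibitem{Schneider}
R.~Schneider.
\emph{Convex Bodies: The Brunn--Minkowski Theory}.
Second expanded edition, Cambridge University Press, 2014.

\end{thebibliography}

\end{document}
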